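\documentclass[11pt,reqno]{amsart}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ox}{\otimes}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Eta}{\mathrm E}
\newcommand{\pairing}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Homotopy Manin triples, cones, and trees]{Homotopy Manin triples of higher current algebras, cones, and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alfonsi and Young attached a homotopy Manin triple of dg Lie algebras to a collection of marked points in complex dimension two.

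This paper gives a short, self-contained proof of their theorem. When sorted by polar parts, the local and global algebras both split into complexes of polynomial forms on a cone which vanish on at most two disjoint trees. The theorem follows by counting the trees. The argument allows the marked points to share coordinates, and it yields closed formulas for the homotopies.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Manin triples and marked points}
Let $\g$ be a finite-dimensional simple Lie algebra over $\CC$. A rational function of $x$ vanishing at infinity is the sum of its polar parts, and these can be prescribed freely. So, given distinct points $a_1,\dots,a_N\in\CC$, the $\g$-valued functions of this kind with poles only at the $a_i$ form a complement to
\[
\bigoplus_i\g\ox\CC[[x-a_i]]\qquad\text{in}\qquad\bigoplus_i\g\ox\CC((x-a_i)).
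\]
Both subalgebras are isotropic for the residue pairing, and one has a Manin triple.

In higher dimensions, Faonte, Hennion and Kapranov \cite{FHK} replace Laurent series by derived functions on a punctured disc, so that current algebras become differential graded (dg) Lie algebras. Alfonsi and Young \cite{AY} built explicit models of such algebras in dimension two, out of polynomial differential forms on a complex of flags. Their main result \cite[Theorem 22]{AY} is that these models form a \emph{homotopy Manin triple}.

The goal of this paper is a simpler proof of that result, for the same algebras, maps and pairing. It is Theorem \ref{thm:main} below. In \cite{AY} no two marked points may share a coordinate. We shall not need that assumption.

\subsection{Counting trees}
The proof in \cite{AY} first treats a single punctured polydisc. It then constructs a homotopy inverse in the global case, together with global, local and off-diagonal homotopies. The global homotopy is specified by pictures of integration paths, and its verification is left as a direct calculation. A further retract gives isotropy. As Alfonsi and Young point out, the result is also implicit in \cite[Proposition 1.1.4]{FHK}. That proposition rests on Beilinson's adelic resolution, and to apply it one must still compare the explicit models with derived sections.

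We keep one step of \cite{AY}, the decomposition of a form into polar parts. Every resulting summand, local or global, is a vector space tensored with a complex $\Omega(K,T)$ of scalar forms on a cone $K$ which vanish on a forest $T$. Its cohomology depends only on the number of trees in $T$:
\[
\begin{array}{c|c|l}
\text{trees}&\text{cohomology}&\text{summands}\\ \hline
0&\CC\text{ in degree }0&\text{local, regular in both variables}\\
1&0&\text{local, polar in exactly one variable}\\
1&0&\text{global, polar at an unmarked point}\\
2&\CC\text{ in degree }1&\text{local or global, polar in both variables at a marked point}
\end{array}
\]
In the last row, the local and global classes are detected by the same integral. This proves the homotopy equivalence, with no inverse map to construct and no separate local theorem. It also puts the global cohomology in degree one, which forces isotropy.

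The tools are classical. The first two columns of the table are a special case of Sullivan's polynomial de Rham theorem, and the operators we use to prove them are low-dimensional versions of the usual Poincar\'e and extension lemmas \cite{Sul,BG}. We prove what is needed directly and do not invoke that theorem. Sorting a complex by poles to obtain relative cohomology groups is familiar from line bundles on toric varieties \cite[\S3.5]{Ful}. That the vanishing locus fails to be contractible at a marked point is already noticed in the proof of \cite[Lemma 24]{AY}. For the case in which the cone is a path, see also \cite[Proposition 16]{AY} and \cite[\S2.3]{AKY}.

\subsection{Outline}
Section \ref{sec:cones} computes the cohomology of $\Omega(K,T)$. After recalling the definition of a homotopy Manin triple in Section \ref{sec:def}, we state and prove the theorem in Section \ref{sec:global}. Section \ref{sec:explicit}, which the proof does not use, gives formulas for the homotopies.

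\section{Polynomial forms on cones}\label{sec:cones}

All vector spaces and tensor products are over $\CC$.

\subsection{Polynomial forms}
Let $K$ be a finite simplicial complex. For a simplex $F$ of $K$, put
\[
\Omega(F):=\CC[t_v,\dd t_v: v\in F]\Big/\Bigl(\sum_v t_v-1,\ \sum_v\dd t_v\Bigr),
\]
where $t_v$ has degree $0$ and $\dd t_v$ has degree $1$. One restricts to a face by setting $t_v=\dd t_v=0$ for the omitted vertices. The dg commutative algebra $\Omega(K)$ of \emph{polynomial forms} on $K$ consists of the families $(\omega_F\in\Omega(F))_F$ compatible with restriction. Each barycentric coordinate $t_v$ is a function on all of $K$, equal to zero on the simplices not containing $v$. For a subcomplex $T\subset K$, let
\[
\Omega(K,T):=\{\omega\in\Omega(K):\omega|_T=0\}.
\]
We write $\omega(v)$ for the restriction of $\omega$ to a vertex $v$. It is zero if $\omega$ has positive degree. The integral of $\omega$ along a path of edges is the integral of its one-form part.

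\subsection{Three operators}\label{sec:ops}
For the rest of this section, $K$ is a \emph{cone} of dimension at most two. That is, it has a vertex $\Eta$ such that $F\cup\{\Eta\}$ is a simplex whenever $F$ is. The subcomplex $T\subset K$ is a \emph{forest}, meaning a disjoint union of trees. A single vertex counts as a tree.

\subsubsection*{Primitives on $K$}
A form on $K$ is the same as a compatible family of forms on the simplices containing $\Eta$. On such a simplex the $t_v$ with $v\neq\Eta$ are free coordinates. Give these $t_v$ and $\dd t_v$ weight one, and let $i_\xi$ be contraction with $\xi=\sum_{v\neq\Eta}t_v\,\partial/\partial t_v$. By Cartan's formula, $\dd i_\xi+i_\xi\dd$ is multiplication by $m$ in weight $m$. Put $h=i_\xi/m$ in weight $m>0$, and $h=0$ on constants. This commutes with restriction to faces containing $\Eta$, so it defines an operator on $\Omega(K)$, with
\begin{equation}\label{eq:h}
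(\dd h+h\dd)\,\omega=\omega-\omega(\Eta).
\end{equation}

\subsubsection*{Primitives on $T$}
Choose a root in each tree. For $\alpha\in\Omega^1(T)$, let $k\alpha\in\Omega^0(T)$ be the integral of $\alpha$ along the unique path from the root. Then
\begin{equation}\label{eq:k}
\dd k\alpha=\alpha.
\end{equation}

\subsubsection*{Extension of functions}
Let $f\in\Omega^0(T)$, and order the two ends of each edge of $T$. On the edge $uv$, the function $f-f(u)t_u-f(v)t_v$ vanishes at both ends, so it equals $t_ut_v\,q_{uv}(t_u)$ for a unique polynomial $q_{uv}$. Summing over the vertices and edges of $T$, define
\begin{equation}\label{eq:e}
ef:=\sum_v f(v)\,t_v+\sum_{uv}t_ut_v\,q_{uv}(t_u)\ \in\Omega^0(K).
\qquad\text{Then}\quad (ef)|_T=f.
\end{equation}

\subsection{Forms vanishing on a forest}

\begin{lem}\label{lem:trees}
Let $K$ be a cone of dimension at most two and $T\subset K$ a forest.
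\begin{enumerate}[(a)]
\item If $T$ is empty, the cohomology of $\Omega(K,T)$ consists of the constants.
\item If $T$ is one tree, $\Omega(K,T)$ is acyclic.
\item If $T$ consists of two trees $T_1,T_2$, the cohomology of $\Omega(K,T)$ lies in degree one. Integration along any edge path $\gamma$ from $T_1$ to $T_2$ identifies it with $\CC$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is \eqref{eq:h}. Suppose $T$ is nonempty and $\omega\in\Omega(K,T)$ is closed.

In degree zero, $\omega$ is constant and vanishes on $T$, so $\omega=0$.

In degree two, $\omega=\dd\alpha$ for some $\alpha\in\Omega^1(K)$, by \eqref{eq:h}. Then $\alpha-\dd\,ek(\alpha|_T)$ is another primitive of $\omega$, and it vanishes on $T$ by \eqref{eq:k} and \eqref{eq:e}.

In degree one, $\omega=\dd f$ for some $f\in\Omega^0(K)$, by \eqref{eq:h}. Since $\omega|_T=0$, the function $f$ is constant on each tree. Subtract a constant so that it vanishes on the first tree. This finishes (b). In case (c), the value of $f$ on $T_2$ is $\int_\gamma\omega$. Since $f$ is the only primitive vanishing on $T_1$, the form $\omega$ is exact in $\Omega(K,T)$ if and only if $\int_\gamma\omega=0$. Finally, $\chi:=\sum_{v\in T_2}t_v$ equals $0$ on $T_1$ and $1$ on $T_2$. So $\dd\chi$ is a cocycle of $\Omega(K,T)$ with integral $1$.
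\end{proof}

\section{Homotopy Manin triples}\label{sec:def}

We write $|x|$ for the degree of a homogeneous element, and $\mathsf s^{-n}V$ for a vector space $V$ placed in degree $n$.

\begin{defn}[{\cite[Definition 9]{AY}}]\label{def:hmt}
Let $\fa_+\xrightarrow{\iota_+}\fa\xleftarrow{\iota_-}\fa_-$ be maps of dg Lie algebras, and let $\pairing--:\fa\ox\fa\to\mathsf s^{-n}\CC$ be linear of degree zero. They form a \emph{homotopy Manin triple} if the following hold.
\begin{enumerate}[(i)]
\item The map $(\iota_+,\iota_-):\fa_+\oplus\fa_-\to\fa$ is a homotopy equivalence of complexes.
\item The pairing is graded symmetric, invariant, and a cochain map:
\begin{gather*}
\pairing xy=(-1)^{|x||y|}\pairing yx,\qquad
\pairing{[x,y]}{y'}+(-1)^{|x||y|}\pairing y{[x,y']}=0,\\
\pairing{\dd x}y+(-1)^{|x|}\pairing x{\dd y}=0.
\end{gather*}
\item If $\pairing x-$ is null-homotopic, then $x$ is exact.
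\item The pullbacks of the pairing to $\fa_+\ox\fa_+$ and $\fa_-\ox\fa_-$ are null-homotopic.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:field}
By choosing complements, one writes any complex of vector spaces as the direct sum of its cohomology and a contractible complex. Consequently, a quasi-isomorphism is a homotopy equivalence, a cochain map inducing zero on cohomology is null-homotopic, and $H(C\ox C)=H(C)\ox H(C)$.
\end{rem}

\section{Global homotopy Manin triple}\label{sec:global}

\subsection{Marked points and flags}\label{sec:flags}
Let $w,z$ be the coordinates on $\CC^2$. Fix a finite nonempty set $S\subset\CC^2$ of \emph{marked points}, and let $A,B\subset\CC$ be its two projections. Consider the following objects, ordered by inclusion:
\begin{itemize}
\item the unmarked points of the grid, $(a,b)\in(A\times B)\setminus S$;
\item the lines $(w=a)$ for $a\in A$, and $(z=b)$ for $b\in B$;
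\item the whole plane, denoted $\Eta$.
\end{itemize}
Let $K$ be the simplicial complex whose vertices are these objects and whose simplices are the chains, or \emph{flags}, of them. It is a cone with apex $\Eta$, of dimension at most two.

Let $W_a\subset K$ consist of the flags contained in the line $(w=a)$. It is a tree, in which the vertex $(w=a)$ is joined to each unmarked grid point on that line. Define the tree $Z_b$ likewise from $(z=b)$. The only vertex that $W_a$ and $Z_b$ could share is $(a,b)$. Hence
\begin{equation}\label{eq:count}
W_a\cup Z_b\ \text{ is }\
\begin{cases}
\text{one tree}&\text{if }(a,b)\notin S,\\
\text{two disjoint trees}&\text{if }(a,b)\in S.
\end{cases}
\end{equation}
\[
\begin{tikzpicture}[scale=.75,dot/.style={circle,fill,inner sep=1.3pt}]
\foreach \x in {0,8}{
\begin{scope}[xshift=\x cm]
\draw (-2.8,.5) node[dot]{} -- (-1.4,0) node[dot]{} -- (-2.8,-.5) node[dot]{};
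\draw (2.8,.5) node[dot]{} -- (1.4,0) node[dot]{} -- (2.8,-.5) node[dot]{};
\node at (-1.2,.55) {\scriptsize $(w=a)$};
\node at (1.2,.55) {\scriptsize $(z=b)$};
\end{scope}}
\draw (-1.4,0) -- (0,0) node[dot]{} -- (1.4,0);
\node at (0,-.5) {\scriptsize $(a,b)\notin S$};
\node at (8,-.5) {\scriptsize $(a,b)\in S$};
\end{tikzpicture}
\]
For $p=(a,b)\in S$, let $\Sigma_p\subset K$ be the two-edge path
\[
(w=a)\longrightarrow\Eta\longrightarrow(z=b).
\]
It runs from $W_a$ to $Z_b$, and it is itself a cone with apex $\Eta$.

\subsection{Local dg Lie algebras}
For $p=(a,b)\in A\times B$, let
\[
\g_p:=\g\ox\CC((w-a))\ox\CC((z-b))=\g_p^{++}\oplus\g_p^{-+}\oplus\g_p^{+-}\oplus\g_p^{--}.
\]
Here the first sign selects the regular part $\CC[[w-a]]$ or the polar part $(w-a)^{-1}\CC[(w-a)^{-1}]$, and the second sign does the same for $z-b$.

For $p\in S$, let $\fa_p$ be the dg Lie algebra of those $\omega\in\g_p\ox\Omega(\Sigma_p)$ whose value at the vertex $(w=a)$ has no pole at $w=a$, and whose value at the vertex $(z=b)$ has no pole at $z=b$. Set
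\[
\fa:=\bigoplus_{p\in S}\fa_p,\qquad \fa_+:=\bigoplus_{p\in S}\g_p^{++},
\]
and let $\iota_+:\fa_+\to\fa$ be the inclusion as constant functions.

\subsection{Global dg Lie algebra}
Let $\CC(w)_A^\infty$ be the algebra of rational functions of $w$ which vanish at infinity and have poles only in $A$. Define $\CC(z)_B^\infty$ similarly. Let $\fa_-$ be the dg Lie algebra of those
\[
\mu\in\g\ox\CC(w)_A^\infty\ox\CC(z)_B^\infty\ox\Omega(K)
\]
such that, for all $a\in A$ and $b\in B$, the restriction $\mu|_{W_a}$ has no pole at $w=a$ and $\mu|_{Z_b}$ has no pole at $z=b$. Restricting to $\Sigma_p$ and taking the Laurent expansion at $p$, for each $p\in S$, gives a map of dg Lie algebras $\iota_-:\fa_-\to\fa$.

\subsection{The pairing}
Let $\kappa$ be the standard nondegenerate invariant symmetric form on $\g$. On $\g_p$, put
\[
(X\ox f\mid Y\ox g)_p:=\kappa(X,Y)\,\res_{w=a}\res_{z=b}fg.
\]
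Extend this to $\g_p$-valued forms by the wedge product, and define $\pairing--:\fa\ox\fa\to\mathsf s^{-1}\CC$ by
\[
\pairing xy:=\frac12\sum_{p\in S}\int_{\Sigma_p}(x_p\mid y_p)_p.
\]

\begin{rem}
Take $S=\{(w_i,z_i)\}_{i=1}^N$, with the $w_i$ distinct and the $z_i$ distinct. Then these are exactly the data of \cite[\S8]{AY}, where $K$ is called $\mathrm{Flag}_\bullet(\mathrm{Rect}_2(N))$ and
\[
(\fa,\fa_+,\fa_-,\iota_+,\iota_-)=(\g_{\mathrm{PDiscs}^\times},\g_{\mathrm{PDiscs}},\g_{\mathrm{Global}},I_{\mathrm{Discs}},I_{\mathrm{Global}}).
\]
Indeed, an element of the Thom--Whitney complexes used there is by definition a compatible family of polynomial forms, one for each flag $F$, with coefficients in an algebra attached to $F$. That algebra consists of the functions with no pole along any line containing the largest member of $F$. These are the boundary conditions above.
\end{rem}

\subsection{Manin triple}
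We can now state the main result.

\begin{thm}\label{thm:main}
For every finite nonempty $S\subset\CC^2$, the data $(\fa,\fa_\pm,\iota_\pm,\pairing--)$ form a homotopy Manin triple of dg Lie algebras, with $n=1$.
\end{thm}

\begin{proof}
Proposition \ref{prop:coh} below gives condition (i) of Definition \ref{def:hmt}. Proposition \ref{prop:pair} gives the other three.
\end{proof}

This contains \cite[Theorem 22]{AY}. For $S=\{(0,0)\}$ it is the local result, \cite[Theorem 14]{AY}.

Let $V:=\bigoplus_{p\in S}\g_p^{--}$, and define
\[
\rho:\fa\to V,\qquad \rho(\omega)_p:=\int_{\Sigma_p}\omega_p^{--}.
\]

\begin{prop}\label{prop:coh}
The maps
\[
\iota_+:\fa_+\to H^0(\fa),\qquad \rho:H^1(\fa)\to V,\qquad \rho\iota_-:H^1(\fa_-)\to V
\]
are isomorphisms, and $\fa$ and $\fa_-$ have no other cohomology. Hence $(\iota_+,\iota_-)$ is a homotopy equivalence.
\end{prop}

\begin{proof}
The boundary conditions on $\fa_p$ say that each polar component vanishes at the corresponding end of $\Sigma_p$. So, as complexes,
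\begin{equation}\label{eq:loc}
\begin{aligned}
\fa_p={}&\g_p^{++}\ox\Omega(\Sigma_p)\ \oplus\ \g_p^{-+}\ox\Omega\bigl(\Sigma_p,\{(w=a)\}\bigr)\\
&\oplus\ \g_p^{+-}\ox\Omega\bigl(\Sigma_p,\{(z=b)\}\bigr)\ \oplus\ \g_p^{--}\ox\Omega(\Sigma_p,\partial\Sigma_p).
\end{aligned}
\end{equation}
The numbers of trees are $0,1,1,2$, and Lemma \ref{lem:trees} gives the claims about $\fa$.

Partial fractions give $\g\ox\CC(w)_A^\infty\ox\CC(z)_B^\infty=\bigoplus_{q\in A\times B}\g_q^{--}$. An element of this space has no pole at $w=a$ precisely when its components at all the points $(a,b)$, $b\in B$, vanish, and likewise for $z=b$. So, as complexes,
\begin{equation}\label{eq:glob}
\fa_-=\bigoplus_{(a,b)\in A\times B}\g_{(a,b)}^{--}\ox\Omega(K,W_a\cup Z_b).
\end{equation}
Write $\mu=\sum_q\mu_q$ accordingly. By \eqref{eq:count} and Lemma \ref{lem:trees}, the cohomology of $\fa_-$ lies in degree one, and it is identified with $V$ by
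\[
\mu\longmapsto\Bigl(\int_{\Sigma_p}\mu_p\Bigr)_{p\in S}.
\]
This map is $\rho\iota_-$. Indeed, for $q\neq p$ the expansion of $\mu_q$ at $p$ is regular in at least one variable, so it has no component in $\g_p^{--}$.

Since $\rho$ and $\rho\iota_-$ are isomorphisms on $H^1$, so is $\iota_-$. Thus $(\iota_+,\iota_-)$ is a quasi-isomorphism, and Remark \ref{rem:field} applies.
\end{proof}

\subsection{Invariance, nondegeneracy and isotropy}
We use two properties of the residue form on $\g_p$.
\begin{enumerate}
\item[(R1)] Two elements which are regular in the same variable pair to zero.
\item[(R2)] The form is nondegenerate, and every nonzero element of $\g_p^{--}$ pairs nontrivially with $\g_p^{++}$.
\end{enumerate}
The first holds because a regular series has no residue. The second holds because pairing with $\g\ox(w-a)^{-i-1}(z-b)^{-j-1}$ detects the coefficient of $(w-a)^i(z-b)^j$.

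\begin{prop}\label{prop:pair}
The pairing satisfies conditions (ii), (iii) and (iv) of Definition \ref{def:hmt}.
\end{prop}

\begin{proof}
(ii) The first two identities follow from the symmetry and invariance of $\kappa$ and the graded commutativity of forms. The left side of the third is $\frac12\sum_p\int_{\Sigma_p}\dd(x_p\mid y_p)_p$. This is zero, because $(x_p\mid y_p)_p$ vanishes at both ends of $\Sigma_p$ by (R1) and the boundary conditions.

(iii) Suppose $\pairing x-$ is null-homotopic. Then it vanishes on all cocycles.

If $|x|=1$, pair $x$ with a constant $c\in\g_p^{++}$. By (R1) this gives $(\rho(x)_p\mid c)_p=0$, so $\rho(x)=0$ by (R2). Every one-form in $\fa$ is closed, so $x$ is exact by Proposition \ref{prop:coh}.

If $|x|=0$, choose an edge of some $\Sigma_p$, with coordinate $s\in[0,1]$. For $c\in\g_p$ and $m\geq0$, the form equal to $c\,s^m\dd s$ on this edge and to zero elsewhere is a cocycle of $\fa$. So the polynomial $(x_p(s)\mid c)_p$ is orthogonal on $[0,1]$ to every polynomial, and is therefore zero. By (R2), $x=0$.

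(iv) The complex $\fa_+\ox\fa_+$ lies in degree zero. By Proposition \ref{prop:coh}, the cohomology of $\fa_-\ox\fa_-$ lies in degree two. The target $\mathsf s^{-1}\CC$ lies in degree one. So both pullbacks induce zero on cohomology, and they are null-homotopic by Remark \ref{rem:field}.
\end{proof}

Theorem \ref{thm:main} is now proved.

\section{Explicit homotopies}\label{sec:explicit}

One aim of \cite{AY} is to have homotopies with which one can calculate. The operators of \S\ref{sec:ops} supply these as well. We write $[\dd,G]=\dd G+G\dd$.

\subsection{The homotopy on a summand}
Suppose $T$ consists of one tree with root $r_1$, or two trees with roots $r_1,r_2$. In the second case let $\gamma$ be the path $r_1\to\Eta\to r_2$, and let $\chi=\sum_{v\in T_2}t_v$ as before. Put $h_1\omega:=h\omega-(h\omega)(r_1)$, so that $[\dd,h_1]\omega=\omega-\omega(r_1)$ by \eqref{eq:h}. Define
\[
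G\omega:=\begin{cases}
0&|\omega|=0,\\
h_1\omega-e\bigl((h_1\omega)|_T\bigr)&|\omega|=1,\\
h_1\omega-\dd\,ek\bigl((h_1\omega)|_T\bigr)&|\omega|=2.
\end{cases}
\]
By \eqref{eq:k} and \eqref{eq:e}, $G$ takes values in $\Omega(K,T)$.

\begin{lem}\label{lem:G}
For $\omega\in\Omega(K,T)$, one has $[\dd,G]\omega=\omega$ if $T$ is one tree, and $[\dd,G]\omega=\omega-\bigl(\int_\gamma\omega\bigr)\dd\chi$ if $T$ is two trees.
\end{lem}

\begin{proof}
In degree zero, $h_1\dd\omega=\omega$ vanishes on $T$, so $G\dd\omega=\omega$. In degree two, $\dd G\omega=\dd h_1\omega=\omega$. In degree one, put $g=(h_1\omega)|_T$. Restricting $[\dd,h_1]\omega=\omega$ to $T$ gives $(h_1\dd\omega)|_T=-\dd g$. Therefore
\[
[\dd,G]\omega=\omega-\dd\,e(g-k\,\dd g).
\]
On each tree, $g-k\,\dd g$ is constant and equal to the value of $g$ at the root. The definition of $h$ gives $(h\omega)(v)=\int_\Eta^v\omega$, the integral along the edge from $\Eta$ to $v$. So $g(r_1)=0$ and $g(r_2)=\int_\gamma\omega$. Finally, $e$ sends the indicator function of $T_2$ to $\chi$.
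\end{proof}

\subsection{The homotopy inverse}
Apply $G$ to each summand of \eqref{eq:loc} and \eqref{eq:glob}, with roots $r_1=(w=a)$ and $r_2=(z=b)$ when there are two trees. Use $h$ when there are no trees, and use zero on $\fa_+$. This gives operators $G_1$ on $\fa$ and $G_2$ on $\fa_+\oplus\fa_-$.

Let $M:=\fa_+\oplus\mathsf s^{-1}V$, with zero differential, and let $\chi_b$ be the sum of the barycentric coordinates of the vertices of $Z_b$. By \eqref{eq:h} and Lemma \ref{lem:G}, we have $[\dd,G_i]=\id-j_i\pi_i$, where the cochain maps $\pi_i$ to $M$ and $j_i$ from $M$ are
\begin{align*}
\pi_1(\omega)&=\bigl((\omega_p^{++}(\Eta))_{p\in S},\ \rho\omega\bigr),&
j_1(x,y)&=\bigl(x_p+y_p\,\dd t_{(z=b)}\bigr)_{p=(a,b)\in S},\\
\pi_2(x,\mu)&=(x,\ \rho\iota_-\mu),&
j_2(x,y)&=\Bigl(x,\ \sum_{p=(a,b)\in S}y_p\,\dd\chi_b\Bigr).
\end{align*}

\begin{prop}
The map $P:=j_2\pi_1$ is a homotopy inverse of $I:=(\iota_+,\iota_-)$, with
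\[
\id-IP=[\dd,\ G_1(\id-IP)],\qquad \id-PI=[\dd,\ (\id-PI)G_2].
\]
\end{prop}

\begin{proof}
One-forms vanish at $\Eta$, and $\int_{\Sigma_p}\dd\chi_b=1$ for $p=(a,b)\in S$. With the formula for $\rho\iota_-$ in the proof of Proposition \ref{prop:coh}, this gives $\pi_1Ij_2=\id_M$. Hence $\pi_1(\id-IP)=0$ and $(\id-PI)j_2=0$. It follows that
\[
[\dd,G_1](\id-IP)=\id-IP,\qquad(\id-PI)[\dd,G_2]=\id-PI.
\]
These are the stated identities, since $I$ and $P$ commute with $\dd$.
\end{proof}

\end{document}
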